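\documentclass[aps,prd,nofootinbib,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\hmu}{\hat\mu}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\thm}[1]{\medskip\noindent\textbf{Theorem #1.}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Net baryon number fluctuations of all orders in nuclear matter at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the signs, zeros and magnitudes of the net baryon number susceptibilities $\chi_n$ of every order near the nuclear liquid-gas phase transition (LGPT), where numerical studies have reached $n=6$. The results hold in the relativistic nonlinear Walecka model with Fermi statistics, in a neighborhood of the critical endpoint that does not depend on $n$. Above the critical temperature we derive an amplitude-phase formula whose error is $O[(\ell/n)^{1/3}]$, where $\ell$ is the distance to the Yang-Lee edge. We prove that all zeros are simple and that there are exactly $n-2$ of them once $T-T_c\lesssim n^{-2/3}$. Below the critical temperature every $\chi_n$ is positive in the gas and has the sign $(-1)^n$ in the liquid, including the metastable phases. With antinucleons omitted, $\chi_n$ changes sign at least $n-3$ times on any smooth isotherm, however far from the LGPT. For a resummed virial form of the model we count the zeros exactly at all densities. Without adjustable parameters, this form reproduces the twelve signs reported earlier at chemical freeze-out and gives estimates of $\chi_7$ and $\chi_8$.
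\end{abstract}

\maketitle

\section{Introduction}

Cumulants of conserved charges are the main experimental probe of the phase structure of strongly interacting matter. Near a critical endpoint (CEP) they become large and change sign in a characteristic way~\cite{Asakawa09,Stephanov11}. The STAR collaboration has measured net proton cumulants up to sixth order at energies as low as $\sqrt{s_{NN}}=3$~GeV~\cite{STAR23}. At such energies the interaction among nucleons, and the liquid-gas phase transition (LGPT) that it causes, must be understood before a signal can be attributed to the chiral transition.

The effect of the LGPT on the baryon number susceptibilities $\chi_n$ has been studied in van der Waals, Walecka and parity doublet models~\cite{Fukushima15,Vovchenko17,Shao20,Marczenko23}. Yang, Shao and He~\cite{Yang23} computed $\chi_n$ for $n\le6$ in the nonlinear Walecka model. They found that higher orders are larger and oscillate more often, that this persists far from the CEP, and that $\chi_5$ and $\chi_6$ change sign along the freeze-out line. Recently Kumar \emph{et al.}~\cite{Kumar26} gave analytic derivative formulas through fourth order for relativistic mean-field models. Recchi and Yin~\cite{Recchi26} reached sixth order in the parity doublet model, leaving out the vicinity of the transition below 17~MeV, where numerical differentiation fails. All these calculations proceed order by order.

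Two limits of the general problem are well understood. At fixed $n$, the approach to the CEP is described by the scaling equation of state~\cite{Stephanov11,Pan21}. At a fixed point of the phase diagram, the limit $n\to\infty$ is governed by the nearest complex singularity, which produces factorial growth and oscillations~\cite{Polya22,Berry05,Flindt09}. Near a CEP this singularity is the Yang-Lee edge~\cite{Stephanov06,Basar21}. Savchuk \emph{et al.}~\cite{Savchuk20} located the edge in several nuclear models and related it to high-order susceptibilities at $\mu_B=0$. Vovchenko \emph{et al.}~\cite{Vovchenko20} obtained all fugacity coefficients of a model with three virial terms. The two limits do not commute, because two edges merge at the CEP. Neither limit by itself gives the number of oscillations of a general $\chi_n$, or a region in which one description holds for all orders.

In this study we obtain both. We prove a formula for $\chi_n$ whose error is controlled simultaneously in the order and in the distance to the CEP, and we use it to count and locate the zeros. We also fix the signs of all orders in the stable and metastable phases, and give bounds that hold far from the transition. Finally, we count the zeros at all densities for a resummed form of the model. To our knowledge these uniform and exact statements are new.

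Section~II defines the susceptibilities and the model. Section~III states and proves the results and applies them at chemical freeze-out. Section~IV summarizes them.

\section{Baryon number susceptibilities and the nonlinear Walecka model}

We consider symmetric nuclear matter with net baryon density $\rho$ and put $\hmu=\mu_B/T$. The susceptibilities are
\begin{equation}
\chi_n=\frac{\partial^n(P/T^4)}{\partial\hmu^n}
=\frac1{T^3}\frac{\partial^{n-1}\rho}{\partial\hmu^{n-1}} .
\end{equation}
If $v=\partial\rho/\partial\hmu$ is regarded as a function of $\rho$ at fixed $T$, then
\begin{equation}\label{rec}
T^3\chi_n=(v\,\partial_\rho)^{n-2}v ,\qquad n\ge2 .
\end{equation}
The right side is a polynomial in $v,v',v'',\dots$ with positive coefficients. Each of its terms carries $n-2$ derivatives in total.

In the mean-field approximation the free energy density of the nonlinear Walecka model is
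\begin{align}
f&=f_0(\rho,M,T)+U(\Phi)+\tfrac12C_\omega\rho^2,\label{f}\\
U&=\frac{\Phi^2}{2C_\sigma}+\frac A3\Phi^3+\frac B4\Phi^4 .
\end{align}
Here $\Phi=g_\sigma\sigma$, $M=m_N-\Phi$ and $C_i=g_i^2/m_i^2>0$. The function $f_0$ describes free relativistic nucleons and antinucleons of mass $M$ and degeneracy four. The field $\Phi$ solves $\partial f/\partial\Phi=0$, and
\begin{equation}\label{mu}
\mu_B=\mu^*+C_\omega\rho,\qquad \mu^*=\partial f_0/\partial\rho .
\end{equation}
With the saturation properties used in Ref.~\cite{Yang23}, the CEP lies at $T_c=15.9$~MeV and $\mu_c=909.8$~MeV.

We assume, as usual, that the CEP is an ordinary one. This means that $\partial^2f/\partial\Phi^2>0$ there, so that $\hmu(\rho,T)$ is analytic nearby, and that at the CEP
\begin{equation}\label{cep}
\partial_\rho\hmu=\partial_\rho^2\hmu=0,\quad
\partial_\rho^3\hmu>0,\quad \partial_T\partial_\rho\hmu>0 .
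\end{equation}
An analytic family with these properties can be brought exactly to cubic form~\cite{CFU57,Levinson61}. That is, there are real analytic functions $R(x,T)$, $\hmu_0(T)$ and $\tau(T)$ such that, near the CEP,
\begin{equation}\label{normal}
\rho=R(x,T),\qquad h\equiv\hmu-\hmu_0=4x^3+3\tau x ,
\end{equation}
with $R'\equiv\partial_xR>0$, $\tau(T_c)=0$ and $\tau'(T_c)>0$. No term of the model is dropped in Eq.~\eqref{normal}.

For $T>T_c$ the Yang-Lee edges are the points where $\partial_\rho\hmu=0$. They lie at $h=\pm i\theta$, with $\theta=\tau^{3/2}$. The upper edge corresponds to $x_0=i\sqrt\tau/2$ and $\rho_+=R(x_0)$. For real $h$ we define
\begin{equation}\label{geom}
i\theta-h=\ell e^{i\vartheta},\qquad R'(x_0)=\lambda=|\lambda|e^{i\alpha}.
\end{equation}
Thus $\ell$ is the distance to the edge and $\vartheta$ is its direction. The angle $\vartheta$ increases from $0$ on the gas side to $\pi$ on the liquid side. The phase $\alpha=O(\sqrt\tau)$ depends only on $T$. Differentiating Eq.~\eqref{normal} twice gives
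\begin{equation}\label{alpha}
\alpha=\tfrac\pi4-\tfrac12\arg\partial^2_\rho\hmu(\rho_+).
\end{equation}

Below, $X\asymp Y$ means that $X/Y$ lies between two positive constants. These constants, the generic constant $C$, and those implied by $O(\cdot)$ in Secs.~III\,A and III\,B are independent of $n$, $T$ and $\mu_B$.

\section{Analytic results and discussions}

\subsection{Isotherms above the critical endpoint}

The universal part of the answer is built from elementary functions. Put $h=\theta\sinh3w$. The root of the cubic \eqref{normal} in the upper half plane is
\begin{equation}\label{x2}
x_2(h)=i\sqrt\tau\cosh(w+i\pi/6),
\end{equation}
and we define $Z_k=-2\,d^kx_2/dh^k$.

\thm{1} \emph{There are $r_0>0$ and $T_1>T_c$ such that the following holds for $T_c<T<T_1$, $|h|\le r_0$ and every $n\ge2$.}

\emph{(a) One has $T^3\chi_n=\mathcal A_n\sin\Theta_n$. With $\epsilon_n=(\ell/n)^{1/3}$,}
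\begin{align}
\Theta_n&=(n-1)\vartheta+\kappa_n\Big(\frac\pi2-\vartheta\Big)-\alpha+O(\epsilon_n),\label{phase}\\
\mathcal A_n&=|\lambda Z_{n-1}|\,[1+O(\epsilon_n)]\nonumber\\
&\asymp\frac{(n-2)!\;\ell^{\,4/3-n}}{n^{1/2}\,(\sin\vartheta+1/n)^{1/6}} .\label{amp}
\end{align}
\emph{The number $\kappa_n$ depends only on $n$ and $\vartheta$, and $\frac13\le\kappa_n\le\frac12$.}

\emph{(b) All zeros of $\chi_n$ in $|h|\le r_0$ are simple. They are the solutions of $\Theta_n=j\pi$ with $1\le j\le n-2$, and each $j$ occurs at most once. If $n\theta\le r_0/2$, there are exactly $n-2$ zeros.}

\pf We write $k=n-1$ and $\epsilon=\epsilon_n$. The use of a cut along a ray, with a bound on the phase of the jump, follows Stieltjes' treatment of Legendre polynomials~\cite{Szego}.

\emph{Step 1: reduction to one edge.} Fix $r>0$ so small that, for $|\zeta|\le2r$ and $T$ near $T_c$, the three roots of $4x^3+3\tau x=\zeta$ lie well inside a disk on which $R$ is analytic. Take $r_0$ and $T_1-T_c$ so small that $\ell\le r/2$.

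The sum $S(\zeta)$ of $R$ over the three roots is single valued and bounded, hence analytic. For real $h$ the two nonreal roots are $x_2$ and $\bar x_2$. Therefore
\begin{equation}
\rho=\re F(h),\qquad F=S-2R(x_2),
\end{equation}
and $T^3\chi_n=\re Y_k$ with $Y_k=F^{(k)}(h)$.

At $\zeta=-i\theta$ the argument of the cosh in Eq.~\eqref{x2} vanishes like $(\zeta+i\theta)^{1/2}$. Since cosh is even, $x_2$ is regular there. So $x_2$ and $F$ need only one cut, which starts at $i\theta$. We place it on the ray
\begin{equation}
\zeta=h+(1+u)(i\theta-h),\qquad u\ge0 .
\end{equation}
On this ray write $\zeta=i\theta\cosh3s$ with $\re s>0$ and $|\im s|<\pi/6$. Then
\begin{equation}\label{s}
\cosh3s-1=\frac{u\ell}{\theta}\,e^{i\psi},\qquad\psi=\vartheta-\frac\pi2 .
\end{equation}
The values of $x_2$ to the left and right of the ray are
\begin{equation}\label{xpm}
x_\pm=x_0\cosh s\pm\tfrac12J,\qquad J(u)=\sqrt{3\tau}\,\sinh s .
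\end{equation}
For a function $g(u)$ define
\begin{equation}
I_k[g]=\int_0^\infty\frac{J(u)\,g(u)\,du}{(1+u)^{k+1}} .
\end{equation}
Apply Cauchy's formula to $-2x_2$ in the cut plane and to $F$ in the cut disk $|\zeta-h|\le r$. This gives
\begin{align}
Z_k&=\frac{i\,k!}{\pi(i\theta-h)^k}\,I_k[1],\label{Z}\\
Y_k&=\frac{i\,k!}{\pi(i\theta-h)^k}\,\big(I_k[q]+\eta_k\big).\label{Y}
\end{align}
Here $q=[R(x_+)-R(x_-)]/(x_+-x_-)$ on the part of the ray inside the disk, and we set $q=\lambda$ outside. The remainder $\eta_k$ is the contribution of the circle minus that of the added tail.

\emph{Step 2: phase and size of the jump.} Let $\psi\ge0$; the other case follows by complex conjugation. Then $y=\cosh s$ lies in the first quadrant. Put $a(t)=\arg(y+t)$. The identities $\cosh3s-1=(y-1)(2y+1)^2$ and $\sinh^2s=y^2-1$ give
\begin{equation}
\psi=a(-1)+2a(\tfrac12),\qquad 2\arg J=a(-1)+a(1).
\end{equation}
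The first relation implies $a(-1)<\pi/2$, so $\re y>1$. Hence $a(t)=\arctan[\im y/(\re y+t)]$ is nonnegative, nonincreasing and convex for $t\ge-1$. It follows that $a(1)\le2a(\frac12)$ and $a(\frac12)\le\frac14a(-1)+\frac34a(1)$. These two inequalities say that
\begin{equation}\label{sector}
\psi/3\le\arg J\le\psi/2 .
\end{equation}
The integral $I_k[1]$ lies in the same sector, so its argument is $\kappa_n\psi$ with $\frac13\le\kappa_n\le\frac12$. By Eq.~\eqref{s}, $\kappa_n$ depends only on $n$ and $\vartheta$. Thus
\begin{equation}\label{phi}
Z_k=i|Z_k|e^{-i\varphi_k},\qquad\varphi_k=k\vartheta-\kappa_n\psi .
\end{equation}

As a function of $\xi=\cosh3s-1$, $|\sinh s|$ is continuous on $\re\xi\ge0$ and vanishes only at $\xi=0$. It behaves like $|2\xi/9|^{1/2}$ at zero and like $|\xi/4|^{1/3}$ at infinity. Therefore
\begin{equation}\label{Jsize}
|J(u)|\asymp(u\ell)^{1/2}(\theta+u\ell)^{-1/6}.
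\end{equation}
Since $|y-1|\le|\sinh s|$, Eq.~\eqref{xpm} gives $|x_\pm-x_0|\le|J|$. Consequently
\begin{equation}\label{q}
|q-\lambda|\le C|J|\le C(u\ell)^{1/3}.
\end{equation}

\emph{Step 3: uniform estimates.} Put $j_k=|J(1/k)|/k$. Equation~\eqref{Jsize} implies
\begin{equation*}
|J(u)|\le Ckj_k(1+ku)^{1/2}.
\end{equation*}
With $t=ku$, the binomial theorem gives $(1+u)^{k+1}\ge1+t^2/2$ and $(1+u)^{k+2}\ge1+t^3/6$. Hence, for $p=0$ and $p=\frac13$,
\begin{equation}\label{mom}
\int_0^\infty\!\frac{|J|u^{p}\,du}{(1+u)^{k+1}}\le\frac{Cj_k}{k^{p}},\quad
\int_0^\infty\!\frac{|J|u^{1+p}\,du}{(1+u)^{k+2}}\le\frac{Cj_k}{k^{1+p}} .
\end{equation}
The sector \eqref{sector} has opening at most $\pi/12$, so $I_k[1]$ suffers no cancellation. The interval $1/(2k)\le u\le1/k$ alone contributes an amount $\asymp j_k$. Thus
\begin{equation}\label{I1}
|I_k[1]|\asymp j_k\asymp\ell^{1/3}k^{-3/2}(\sin\vartheta+1/k)^{-1/6}.
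\end{equation}
Both the circle and the tail $1+u>r/\ell$ are bounded by $C(\ell/r)^k$. Since $\ell\le r/2$,
\begin{equation}\label{eta}
|\eta_k|/j_k\le C\ell^{2/3}2^{-k}k^{3/2}=O(\epsilon/k).
\end{equation}
Equations \eqref{q}--\eqref{eta} give $Y_k=\lambda Z_k[1+O(\epsilon)]$. Writing $Y_k=i\mathcal A_ne^{-i\Theta_n}$ and using Eqs.~\eqref{Z}, \eqref{phi} and \eqref{I1} proves (a).

\emph{Step 4: monotonicity of the phase.} We have $d\Theta_n/dh=-\im(Y_{k+1}/Y_k)$. Because $I_k[g]-I_{k+1}[g]=I_{k+1}[ug]$,
\begin{align}
\frac{i\theta-h}{k+1}\,\frac{Y_{k+1}}{Y_k}
&=1-\frac{I_{k+1}[uq]+\eta_k-\eta_{k+1}}{I_k[q]+\eta_k}\nonumber\\
&=1-\frac{I_{k+1}[u]}{I_k[1]}+O(\epsilon/k).
\end{align}
The second line uses Eqs.~\eqref{q}--\eqref{eta}. Without the error term it is the corresponding expression for $Z_{k+1}/Z_k$. Hence
\begin{equation}\label{dTheta}
\frac{d\Theta_n}{dh}=\frac{W_k}{|Z_k|^2}+O(\epsilon/\ell),\qquad
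W_k=\im(Z_k\bar Z_{k+1}).
\end{equation}

The Wronskian $W_k$ can be found exactly. The function $Z_0=\sqrt\tau(\sinh w-i\sqrt3\cosh w)$ obeys $d^2Z_0/dw^2=Z_0$. Rewriting this equation in terms of $h$ and differentiating $k$ times gives
\begin{equation}
\ell^2Z_{k+2}+(2k+1)hZ_{k+1}+(k^2-\tfrac19)Z_k=0 .
\end{equation}
So $W_{k+1}=(k^2-\frac19)W_k/\ell^2$, with $W_0=-\tau/(\sqrt3\,\ell)$. For $k\ge1$ this yields $W_k\asymp\tau\,[(k-1)!]^2\ell^{-2k-1}>0$. Together with Eq.~\eqref{amp},
\begin{equation}\label{speed}
\frac{W_k}{|Z_k|^2}\asymp\frac k\ell\,(\sin\vartheta)^{2/3}\Big(\sin\vartheta+\frac1k\Big)^{1/3}\ge\frac{k\sin\vartheta}{\ell}.
\end{equation}

Now reduce $r_0$ and $T_1-T_c$ so that $\alpha$ and $\epsilon$ are small; this choice does not involve $n$. Equation~\eqref{phi} gives $\pi/6\le\varphi_k\le k\pi-\pi/6$, so $0<\Theta_n<k\pi$ throughout. There are three ranges of $\vartheta$.

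For $\vartheta\le\pi/(4k)$ we have $\varphi_k\le\pi/2$, so $0<\Theta_n<\pi$. For $\vartheta\ge\pi-\pi/(4k)$ we have in the same way $(k-1)\pi<\Theta_n<k\pi$. Neither range contains a zero.

In the remaining range $k\sin\vartheta\ge\frac12$, and Eqs.~\eqref{dTheta} and \eqref{speed} give $d\Theta_n/dh>0$. Every zero is therefore simple, and each value $j\pi$ is taken at most once. If $n\theta\le r_0/2$, the endpoints $h=\mp r_0$ lie in the first and second range, so all $k-1=n-2$ values are taken.
\eop

Theorem~1 extends the observations of Ref.~\cite{Yang23} near the CEP to all orders and makes them quantitative. Each additional order multiplies the amplitude by a factor $\asymp n/\ell$ and adds one sign change. Since $\theta\asymp(T-T_c)^{3/2}$, the full set of $n-2$ zeros is present for $T-T_c\lesssim n^{-2/3}$. The zeros lie at
\begin{equation}\label{zeros}
h_j=-\theta\cot\vartheta_j,\quad
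\vartheta_j=\frac{(j-\kappa_n/2)\pi+\alpha+O(\epsilon_n)}{n-1-\kappa_n}.
\end{equation}
As $T\to T_c$, the angle $\vartheta_j$ is confined between $(j-\frac14)\pi/(n-\frac32)$ and $(j-\frac16)\pi/(n-\frac43)$. For the first zero of $\chi_4$ this is the interval from $54^\circ$ to $56.25^\circ$. As a check, the cubic equation of state has this zero at $x^2=\tau/20$, which gives $54.4^\circ$.

The error $\epsilon_n$ decreases both toward the CEP and with increasing order. The region described by the universal functions $Z_k$ therefore does not shrink as $n$ grows, provided the exact position of the edge is used. For $n\sin\vartheta\gg1$, Eq.~\eqref{amp} has the familiar form $\Gamma(n-\frac32)\ell^{3/2-n}$ of a square-root edge. For $n\sin\vartheta\ll1$ it has the form $\Gamma(n-\frac43)\ell^{4/3-n}$ of the critical isotherm.

\subsection{Stable and metastable phases}

For $T\le T_c$ let $\rho_1\le\rho_2$ be the two spinodal densities.

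\thm{2} \emph{In a neighborhood of the CEP that does not depend on $n$, for $T\le T_c$ and every $n\ge2$,}
\begin{align}
T^3\chi_n&\ge\frac{(2n-5)!!\,(v/2)^{n-1}}{(\rho_1-\rho)^{n-2}}>0,&&\rho<\rho_1,\label{gas}\\
(-1)^nT^3\chi_n&\ge\frac{(2n-5)!!\,(v/2)^{n-1}}{(\rho-\rho_2)^{n-2}}>0,&&\rho>\rho_2,
\end{align}
\emph{where $(-1)!!=1$.}

\pf By Eq.~\eqref{normal}, $v=H(\rho)/[(\rho-\rho_1)(\rho-\rho_2)]$. The function $H$ is analytic on a fixed disk around the critical density and is positive near its center. Write
\begin{equation*}
H=H_0+H_1(\rho-\rho_1)+G(\rho)(\rho-\rho_1)(\rho-\rho_2).
\end{equation*}
Then $H_0$ is bounded below and $H_1$ is bounded. Cauchy's estimate gives $|G^{(j)}|/j!\le Cr_1^{-j}$ for a fixed $r_1$.

For $\rho<\rho_1$ put $\Delta_i=\rho_i-\rho$, so that $0<\Delta_1\le\Delta_2$ and
\begin{equation}
v=\frac{H_0}{\Delta_1\Delta_2}-\frac{H_1}{\Delta_2}+G .
\end{equation}
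In the $j$th derivative of the first term all contributions are positive. We keep only the one in which every derivative acts on $1/\Delta_1$. For $\Delta_1\le r_1$ this gives
\begin{equation}
\frac{v^{(j)}}{j!}\ge\frac{H_0-C\Delta_1}{\Delta_1^{j+1}\Delta_2}\ge\frac{v}{2\Delta_1^{j}} .
\end{equation}
The last step holds for all $j$ at once when $\Delta_1$ is small, because $v=[H_0+O(\Delta_1)]/(\Delta_1\Delta_2)$.

The lower bounds are the Taylor coefficients at $\rho'=\rho$ of $\tilde v(\rho')=K/(\rho_1-\rho')$, with $K=v\Delta_1/2$. Since Eq.~\eqref{rec} has positive coefficients,
\begin{equation*}
T^3\chi_n\ge(\tilde v\partial)^{n-2}\tilde v=(2n-5)!!\,K^{n-1}\Delta_1^{3-2n}.
\end{equation*}
This is Eq.~\eqref{gas}. The liquid case follows from the reflection $\rho\to-\rho$, which multiplies Eq.~\eqref{rec} by $(-1)^n$.
\eop

Near the CEP, then, no zero line of any order enters the gas or the liquid below $T_c$. Every order keeps its sign from the stable phase through the metastable phase, and diverges with that sign at the spinodal.

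\subsection{Region far from the phase transition}

The next result needs no CEP. In this subsection and those that follow we omit antinucleons, whose relative density is about $e^{-2\mu^*/T}$. The vacuum then corresponds to $\hmu\to-\infty$.

\thm{3} \emph{Consider any isotherm on which $\rho$ is analytic for all real $\mu_B$ and $0\le M\le m_N$. For $n\ge3$, $\chi_n$ changes sign at least $n-3$ times. If $\chi_3$ is negative somewhere, $\chi_n$ changes sign at least $n-1$ times. Moreover,}
\begin{equation}\label{growth}
\limsup_{n\to\infty}\Big(\frac{\sup_{\mu_B}|\chi_n|}{n!}\Big)^{1/n}\ge\frac1\pi .
\end{equation}

\pf For small $z=e^{\hmu}$ the implicit function theorem gives a convergent series $\rho=c_1z+c_2z^2+\cdots$ with $c_1>0$. So every $\chi_j$ tends to zero from above as $\hmu\to-\infty$. At large $\mu_B$ we have $\rho\asymp\mu^{*3}$. Equation~\eqref{mu} then gives $\rho\le\mu_B/C_\omega$ and $\mu^*\asymp\mu_B^{1/3}$.

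We may assume that $\chi_n$ has finitely many sign changes. Then $\chi_{n-1},\chi_{n-2},\dots$ are in turn eventually monotonic, so each has a finite or infinite limit as $\hmu\to+\infty$. A nonzero limit of $\chi_j$ with $j\ge3$ would make $\rho$ grow at least quadratically. Hence $\chi_3,\dots,\chi_{n-1}$ vanish at both ends of the isotherm. By Rolle's theorem each differentiation adds at least one sign change, which gives $n-3$.

If $\chi_3\le0$ for all large $\mu_B$, Eq.~\eqref{mu} makes $\mu^*$ eventually convex in $\mu_B$. This contradicts $\mu^*\asymp\mu_B^{1/3}$. So if $\chi_3$ is negative somewhere it changes sign at least twice, which gives $n-1$.

Suppose finally that Eq.~\eqref{growth} fails. Then $|\chi_n|\le n!/L^n$ on the real axis for some $L>\pi$ and all $n\ge n_0$. By Taylor's theorem $\chi_{n_0}$ extends analytically to $|\im\hmu|<L$ and is bounded on $|\im\hmu|\le\pi$. It agrees with a power series in $z$ for large negative $\re\hmu$, so it has period $2\pi i$. It is therefore a bounded entire function of $z$, hence constant. This contradicts $c_1>0$.
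\eop

Oscillation and factorial growth thus occur on every smooth isotherm, which accounts for the large hyperorder fluctuations that Ref.~\cite{Yang23} found far from the LGPT. Neither feature is by itself evidence of criticality. What marks the CEP is that the scale $\ell$ in Eq.~\eqref{amp} becomes small and that the zero lines \eqref{zeros} converge.

\subsection{Exact count for the resummed virial expansion}

To reach the freeze-out line we need a closed form of the equation of state. We start from
\begin{equation}
\rho\,\partial_\rho\hmu=1+d_1\rho+d_2\rho^2+d_3\rho^3+\cdots
\end{equation}
and replace the series by its $[2/1]$ Pad\'e approximant. This gives
\begin{equation}\label{pade}
v=\frac{\rho(1+\beta\rho)}{Q(\rho)},\qquad Q=1+q_1\rho+q_2\rho^2,
\end{equation}
with $\beta=-d_3/d_2$, $q_1=d_1+\beta$ and $q_2=d_2+\beta d_1$. Integration yields
\begin{equation}\label{padeMu}
\hmu=\ln\frac{\rho}{c_1}+\frac{q_2}{\beta}\rho-\frac{d_2}{\beta^2}\ln(1+\beta\rho).
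\end{equation}
The limit $\beta\to0$ is the trivirial form of Ref.~\cite{Vovchenko20}.

\thm{4} \emph{Let $v$ be given by Eq.~\eqref{pade} with $\beta>0$ and $q_2>0$.}

\emph{(a) Suppose $q_1^2<4q_2$. For every $n\ge3$, $\chi_n$ has exactly $n-2$ zeros in $0<\rho<\infty$ if $d_2>\beta^2$, and exactly $n-3$ if $d_2<\beta^2$. They are simple, and the zeros of $\chi_n$ and $\chi_{n+1}$ interlace.}

\emph{(b) Suppose $Q$ has positive roots $\rho_1\le\rho_2$. Then $(-1)^n\chi_n>0$ for all $\rho>\rho_2$ and $n\ge2$. For all $0<\rho<\rho_1$,}
\begin{equation}\label{hier}
1<\frac{\chi_2}{\chi_1}<\frac{\chi_3}{\chi_2}<\frac{\chi_4}{\chi_3}<\cdots .
\end{equation}

\pf (a) We compare Rolle's theorem with a degree count, a classical way to show that a polynomial has only real zeros. By induction from Eq.~\eqref{rec},
\begin{equation}
T^3\chi_n=\frac{\rho(1+\beta\rho)\,p_n(\rho)}{Q^{2n-3}}
\end{equation}
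with a polynomial $p_n$. Since $v$ is regular at infinity, $\chi_n=O(\rho^{1-n})$ for $n\ge3$. Hence $\deg p_n\le3n-7$.

Consider the intervals $(-\infty,-1/\beta)$, $(-1/\beta,0)$ and $(0,\infty)$. For $n\ge3$, $\chi_n$ is smooth in each of them and vanishes at both ends, while $v\neq0$ inside. So $\chi_{n+1}=v\,\partial_\rho\chi_n$ has at least one more zero than $\chi_n$ in each interval.

To start the count, direct calculation gives
\begin{equation}
p_3=1+2\beta\rho-(d_2-\beta^2)\rho^2 .
\end{equation}
Here $p_3(0)=1$ and $p_3(-1/\beta)=-Q(-1/\beta)<0$, so one zero lies in the middle interval. The other lies in $(0,\infty)$ if $d_2>\beta^2$, and in $(-\infty,-1/\beta)$ if $d_2<\beta^2$.

We have now found $2+3(n-3)=3n-7$ distinct real zeros of $p_n$. There are no others, and all are simple. This proves the count and the interlacing.

(b) For $\rho>\rho_2$,
\begin{equation*}
v=\frac{\beta}{q_2}\Big(1+\frac{\rho_1}{\rho-\rho_1}\Big)\Big(1+\frac{\rho_2+1/\beta}{\rho-\rho_2}\Big).
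\end{equation*}
Thus $(-1)^jv^{(j)}>0$ for all $j$, and Eq.~\eqref{rec} gives the sign of $\chi_n$.

For $\rho<\rho_1$, the Taylor series $v=\rho+\cdots$ about $\rho=0$ has positive coefficients. Insert $\rho=\sum_{k\ge1}c_kz^k$ into $z\,\partial_z\rho=v(\rho)$. Then $(k-1)c_k$ is a polynomial in $c_1,\dots,c_{k-1}$ with positive coefficients, so all $c_k>0$. The first singularity of such a series lies on the positive axis (Pringsheim's theorem), so it converges up to the spinodal. Hence $T^3\chi_n=\sum_kk^{n-1}c_kz^k$. This gives $\chi_2>\chi_1$, and the Cauchy-Schwarz inequality gives $\chi_n^2<\chi_{n-1}\chi_{n+1}$.
\eop

The resummed form lacks the growth of the Fermi energy at high density. That growth is what forces the additional sign change in Theorem~3, so Eq.~\eqref{pade} should not be used well above saturation density.

\subsection{Fluctuations at chemical freeze-out}

The coefficients $d_i$ follow from Eq.~\eqref{f}. Expand
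\begin{equation*}
f_0=T\rho(\ln\rho-1)+e_1(M)\rho+e_2(M)\rho^2+\cdots,
\end{equation*}
where
\begin{equation*}
e_1=-T\ln\phi_1,\quad e_2=\frac{T\phi_2}{\phi_1^2},\quad
\phi_k=\frac{2M^2T}{\pi^2k^2}K_2\Big(\frac{kM}T\Big).
\end{equation*}
We drop the third and fourth virial terms of the free Fermi gas, which change $d_2$ and $d_3$ by less than $1\%$ at the temperatures below. Let primes denote $\partial_M$ at $M=m_N$, and put $\Phi_1=C_\sigma e_1'$. Solving the field equation order by order in $\rho$ gives $c_1=\phi_1(m_N)$ and
\begin{align}
Td_1&=C_\omega-C_\sigma e_1'^2+2e_2,\nonumber\\
Td_2&=2A\Phi_1^3+3e_1''\Phi_1^2-6e_2'\Phi_1,\nonumber\\
Td_3&=3B\Phi_1^4-2e_1'''\Phi_1^3+6e_2''\Phi_1^2\nonumber\\
&\quad-6C_\sigma\big(A\Phi_1^2+e_1''\Phi_1-e_2'\big)^2 .\label{d}
\end{align}
We take $m_N=939$~MeV, $C_\sigma=10.33$~fm$^2$, $C_\omega=5.42$~fm$^2$, $A=0.033$~fm$^{-1}$ and $B=-0.0048$~\cite{Liu02}. These values give the saturation properties adopted in Ref.~\cite{Yang23}. All numbers below come from substitution into the closed formulas above; we have not solved the full model numerically.

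\begin{table}[t]
\caption{\label{t1}Coefficients from Eq.~\eqref{d}.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$T$ (MeV)&$d_1$ (fm$^3$)&$d_2$ (fm$^6$)&$d_3$ (fm$^9$)&$\beta$ (fm$^3$)\\\hline
16&$-48.72$&902.0&$-10704$&11.87\\
16.5&$-47.15$&872.4&$-10353$&11.87\\
25&$-29.81$&553.2&$-6539$&11.82\\
50&$-12.60$&250.7&$-2886$&11.51\\
75&$-6.87$&152.8&$-1704$&11.15
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t1} lists the coefficients. The discriminant $q_1^2-4q_2=(\beta-d_1)^2-4d_2$ changes sign just below $16.5$~MeV. The resummed form thus has its CEP at $T_c\approx16.5$~MeV and $\mu_c\approx909$~MeV, to be compared with $15.9$~MeV and $909.8$~MeV in the full model. At $T=25$, 50 and 75~MeV we have $q_1^2<4q_2$ and $d_2>\beta^2$. On these isotherms Theorem~4 gives exactly $n-2$ zeros for every $n$.

As in Ref.~\cite{Yang23}, we use the freeze-out line $T=0.166-0.139\mu_B^2-0.053\mu_B^4$, in GeV units~\cite{Cleymans06}. Table~\ref{t2} shows the ratios $\chi_n/\chi_2$ obtained from Eqs.~\eqref{rec}, \eqref{pade} and \eqref{padeMu}.

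\begin{table}[t]
\caption{\label{t2}Resummed equation of state at chemical freeze-out. The angles in parentheses are $\Theta_n$ from Eq.~\eqref{phase}, with $\kappa_n=1/2$ and without the error term.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$T$ (MeV)&25&50&75\\
$\mu_B$ (MeV)&884&816&737\\
$\rho$ (fm$^{-3}$)&0.0255&0.0463&0.0597\\
$\vartheta$&$31.0^\circ$&$67.9^\circ$&$78.8^\circ$\\
$\alpha$&$36.7^\circ$&$66.8^\circ$&$82.6^\circ$\\\hline
$\chi_3/\chi_2$&$3.0\ (55^\circ)$&$1.3\ (80^\circ)$&$0.96\ (81^\circ)$\\
$\chi_4/\chi_2$&$12\ (86^\circ)$&$1.1\ (148^\circ)$&$0.35\ (159^\circ)$\\
$\chi_5/\chi_2$&$62\ (117^\circ)$&$-2.8\ (216^\circ)$&$-1.5\ (238^\circ)$\\
$\chi_6/\chi_2$&$290\ (148^\circ)$&$-18\ (284^\circ)$&$-3.2\ (317^\circ)$\\
$\chi_7/\chi_2$&$2\times10^2\ (179^\circ)$&$-13\ (351^\circ)$&$9.5\ (396^\circ)$\\
$\chi_8/\chi_2$&$-3\times10^4\ (210^\circ)$&$420\ (419^\circ)$&$62\ (475^\circ)$
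\end{tabular}
\end{ruledtabular}
\end{table}

All twelve signs for $3\le n\le6$ agree with the numerical results of Ref.~\cite{Yang23}. The third and fourth orders are positive at the three points. The fifth and sixth are negative at 75 and 50~MeV and positive at 25~MeV.

The table also gives the phase \eqref{phase}. Here the edge is $\hmu(\rho_+)$, with $\rho_+$ the root of $Q$ in the upper half plane, and Eq.~\eqref{alpha} becomes $\alpha=\frac12\arg[\rho_+(1+\beta\rho_+)]$. We have not shown that these points lie in the neighborhood of Theorem~1. Nevertheless, $\sin\Theta_n$ has the correct sign in all eighteen entries.

This suggests a simple reading of the sign change of $\chi_5$ and $\chi_6$. Along the freeze-out line the direction of the edge falls from $79^\circ$ to $31^\circ$, so the first negative order moves upward. It also indicates that $\chi_8$ has the opposite sign to $\chi_6$ at all three points. The entries for $\chi_7$ at 25 and 50~MeV lie close to zero lines, and their signs are not robust. The values for $n=7$ and 8 are estimates, since we have no bound on the error of the resummation.

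\section{Summary and conclusion}

We have extended the description of net baryon number fluctuations near the nuclear LGPT from sixth order to all orders. Above $T_c$, each $\chi_n$ follows the amplitude-phase law \eqref{phase}--\eqref{amp}, with an error that decreases both toward the CEP and with $n$. Its zeros are simple, and there are exactly $n-2$ of them close to the CEP. Below $T_c$, all orders are positive in the gas and alternate in sign in the liquid. These statements hold in the full mean-field model, on one neighborhood for all $n$. They use only analyticity and Eq.~\eqref{cep}, so they apply equally to the ordinary critical endpoints of van der Waals, parity doublet and mean-field quark models.

Away from the CEP, and with antinucleons omitted, at least $n-3$ sign changes and factorial growth remain on every smooth isotherm. For the resummed virial form the count is exact at all densities. This form also gives a critical temperature within about $4\%$ of that of the full model and reproduces the known signs at freeze-out.

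Several questions remain open. We have not estimated the size of the neighborhoods in Theorems~1 and~2, and the exact count at all densities is proved only for the resummed form. Critical fluctuations beyond the mean field will change the exponents in Eq.~\eqref{amp} and the range of $\kappa_n$. A comparison with measured proton cumulants further requires light nuclei, resonances, baryon number conservation and volume fluctuations to be included.

\begin{thebibliography}{99}
\bibitem{Asakawa09} M.~Asakawa, S.~Ejiri, and M.~Kitazawa, Phys. Rev. Lett. \textbf{103}, 262301 (2009).
\bibitem{Stephanov11} M.~A. Stephanov, Phys. Rev. Lett. \textbf{107}, 052301 (2011).
\bibitem{STAR23} B.~Aboona \emph{et al.} (STAR Collaboration), Phys. Rev. Lett. \textbf{130}, 082301 (2023).
\bibitem{Fukushima15} K.~Fukushima, Phys. Rev. C \textbf{91}, 044910 (2015).
\bibitem{Vovchenko17} V.~Vovchenko, M.~I. Gorenstein, and H.~Stoecker, Phys. Rev. Lett. \textbf{118}, 182301 (2017).
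\bibitem{Shao20} G.-Y. Shao \emph{et al.}, arXiv:2004.06377.
\bibitem{Marczenko23} M.~Marczenko, K.~Redlich, and C.~Sasaki, arXiv:2301.09866.
\bibitem{Yang23} X.-R. Yang, G.-Y. Shao, and W.-B. He, arXiv:2312.15129.
\bibitem{Kumar26} D.~Kumar, B.~Das, S.~Chatterjee, and U.~K. Dey, arXiv:2611.09033.
\bibitem{Recchi26} M.~Recchi and S.~Yin, arXiv:2609.17328.
\bibitem{Pan21} X.~Pan \emph{et al.}, arXiv:2101.02822.
\bibitem{Polya22} G.~P\'olya, Math. Z. \textbf{12}, 36 (1922).
\bibitem{Berry05} M.~V. Berry, Proc. R. Soc. A \textbf{461}, 1735 (2005).
\bibitem{Flindt09} C.~Flindt \emph{et al.}, Proc. Natl. Acad. Sci. USA \textbf{106}, 10116 (2009).
\bibitem{Stephanov06} M.~A. Stephanov, Phys. Rev. D \textbf{73}, 094508 (2006).
\bibitem{Basar21} G.~Ba\c{s}ar, Phys. Rev. Lett. \textbf{127}, 171603 (2021).
\bibitem{Savchuk20} O.~Savchuk, V.~Vovchenko, R.~V. Poberezhnyuk, M.~I. Gorenstein, and H.~Stoecker, arXiv:1909.04461.
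\bibitem{Vovchenko20} V.~Vovchenko, C.~Greiner, V.~Koch, and H.~Stoecker, arXiv:1909.02276.
\bibitem{CFU57} C.~Chester, B.~Friedman, and F.~Ursell, Proc. Cambridge Philos. Soc. \textbf{53}, 599 (1957).
\bibitem{Levinson61} N.~Levinson, Duke Math. J. \textbf{28}, 345 (1961).
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975).
\bibitem{Liu02} B.~Liu, V.~Greco, V.~Baran, M.~Colonna, and M.~Di~Toro, Phys. Rev. C \textbf{65}, 045201 (2002).
\bibitem{Cleymans06} J.~Cleymans, H.~Oeschler, K.~Redlich, and S.~Wheaton, Phys. Rev. C \textbf{73}, 034905 (2006).
\end{thebibliography}

\end{document}
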